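\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{condition}{Condition}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}
\renewcommand{\epsilon}{\varepsilon}

\title{Constant-Sum Games without Completeness:\\ Exact Conditions and Sharp Stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent When can a third party learn from pure rivals? Kartik, Squintani, and Tinn prove that identifiable equilibria of two-player constant-sum games with type-independent payoffs are ex post if the signal distribution is complete. We replace their hypotheses by a necessary and sufficient condition. We also characterize when all equilibria are ex post relative to an underlying state. This second condition holds whenever signals are conditionally i.i.d., so their bound on voter welfare then needs no completeness. For such signals the bound is stable: candidates who are $\epsilon$ from equilibrium can exceed it by at most $\sqrt{\kappa\epsilon}$, where $\kappa$ measures the information in one signal. The rate is optimal in both parameters. In the normal-quadratic model, the bound survives small policy motives in all equilibria.
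\end{abstract}

\section{Introduction}

A decision maker who listens to two rivals hopes to benefit from what both know. \citet{KST}, hereafter KST, show that this hope can fail entirely. Their Theorem 1 concerns two-player constant-sum games in which signals do not enter payoffs. If the signal distribution is boundedly complete and one player's strategy is identifiable, then the realized equilibrium payoff is constant. In an election, the voter consequently does no better than by relying on one candidate.

Completeness is demanding. It fails if conditionally independent signals take more values than the state does, as with a binary state and normal noise. It also fails if each signal includes a payoff-irrelevant coin toss. Moreover, the theorem is about exact equilibria, and it does not say how close to indifference real rivals must be.

Section \ref{sec:games} addresses both points. Theorem \ref{thm:exact} gives the exact condition for KST's conclusion. It also gives the exact condition for a related conclusion, which is the one that matters for welfare: a player who learns the state remains indifferent among all on-path actions. The latter holds for all equilibria, pure or mixed, when signals are conditionally i.i.d. Theorem \ref{thm:stable} makes this quantitative. With conditionally i.i.d.\ signals and no other statistical assumption, the variance of a player's state-contingent payoff across states and on-path actions is at most the players' total regret.

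Section \ref{sec:elections} turns to elections. Theorem \ref{thm:welfare} characterizes the information structures for which KST's welfare identity holds, and finds the worst-case order of the error away from equilibrium. Theorem \ref{thm:mixed} establishes robustness to policy motives in the normal-quadratic model. KST prove this for pure, monotone strategies of linear growth, and report being unable to remove such restrictions. Our result has none. Appendix \ref{app:conj} separately disproves their conjecture on optimal pandering.

\paragraph{Related Literature.}
Besides KST, the closest work is \citet{KNPW}. They characterize incentive-compatible mechanisms for two opposed agents by interim indifference. They show that full row or column rank forces such mechanisms to be constant, with a converse under full support, and they treat general signal spaces as well. They also note that conditional independence limits the rank. Theorem \ref{thm:exact}(a) extends their rank criterion to mixed strategies and to priors without full support. Theorem \ref{thm:exact}(b) addresses a different issue. Under its condition nonconstant mechanisms can be incentive compatible, but they are of no use to the decision maker.

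The exact case of our Lemma \ref{lem:gap} is Lemma 1 of both papers, and for finite games it goes back to \citet{Rosenthal}, \citet{Forges}, and \citet{Viossat}. Both papers also use matching-pennies examples, as we do for necessity. \citet{HST} connect zero-sum play with independent private signals. That conditionally i.i.d.\ distributions are positive semidefinite is standard, and \citet{SOP} use it to study symmetric correlated equilibria. Our two main examples adapt the counterexample of \citet{Schwartz} to spectral synthesis and the secret-sharing scheme of \citet{Shamir}.

\section{Constant-Sum Games with an Underlying State}\label{sec:games}

\paragraph{Setting.}
All spaces are standard Borel and all maps are Borel. An \emph{information structure} is a joint law of signals $s_A,s_B$ and a state $\theta$. Let $F$ be the law of $(s_A,s_B)$, with marginals $F_A$ and $F_B$. Where stated, we use KST's standing assumption
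\begin{equation}\tag{AC}
F\ll F_A\otimes F_B .
\end{equation}
A \emph{game} consists of action spaces $X_A,X_B$ and a function $u:X_A\times X_B\to[0,1]$. Player $A$ receives $u$ and player $B$ receives $1-u$. A profile $\sigma$ of strategies $\sigma_i:S_i\to\Delta(X_i)$ generates actions $x_A,x_B$ by independent private randomization. Under (AC), the joint law of $(s_A,x_A)$ and $(s_B,x_B)$ has density $dF/d(F_A\otimes F_B)$ with respect to the product of their laws.

Let $\mu_i$ be the law of $x_i$, and let $x_i'\sim\mu_i$ be independent of everything else. Thus $x_i'$ is a randomly drawn on-path action. Put $m:=\int u\,d(\mu_A\otimes\mu_B)$ and
\[
H_A(x,s_A):=\E[u(x,x_B)\mid s_A],\qquad G_A(x,s_A,\theta):=\E[u(x,x_B)\mid s_A,\theta].
\]
Define $H_B$ and $G_B$ in the same way from $u(x_A,x)$, so that all four functions measure $A$'s payoff. Note that $G_i(x_i,s_i,\theta)=\E[u(x_A,x_B)\mid x_i,s_i,\theta]$. The \emph{gap} of $\sigma$ is the sum of the players' ex-ante regrets:
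\[
\epsilon:=\sup_{\tau_A}\E_{(\tau_A,\sigma_B)}[u]-\inf_{\tau_B}\E_{(\sigma_A,\tau_B)}[u].
\]
A Bayes-Nash equilibrium has gap zero.

Following KST, an equilibrium is \emph{ex post} if $u(x_A,x_B)=m$ almost surely (a.s.). We call it \emph{ex post relative to the state} if, for each $i$,
\[
G_i(x_i,s_i,\theta)=G_i(x_i',s_i,\theta)=m\quad\text{a.s.}
\]

\paragraph{Statistical conditions.}
Bounded completeness requires that $\E[g(s_{-i})\mid s_i]=0$ imply $g(s_{-i})=0$ a.s., for each $i$ and each bounded $g$. We ask for less.

\begin{condition}\label{cond}
For each $i$ and each bounded $g$,
\[
\E[g(s_{-i})\mid s_i]=0\ \text{a.s.}\quad\Longrightarrow\quad \E[g(s_{-i})\mid s_i,\theta]=0\ \text{a.s.}
\]
\end{condition}

A player may thus hold information that his opponent cannot predict, provided that the state would not help with the prediction. Completeness implies Condition \ref{cond} for every $\theta$, and the two coincide when $\theta=(s_A,s_B)$.

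Given $\sigma$, call a bounded function $g$ on $X_i$ \emph{hidden} if $\E[g(x_i)\mid s_{-i}]=0$ a.s. Let $\mathcal H_i$ be the set of these functions.

\paragraph{The result.}

\begin{theorem}\label{thm:exact}
Assume (AC).
\begin{enumerate}
\item[(a)] A profile $\sigma$ is ex post in every game of which it is an equilibrium if and only if $g(x_A)h(x_B)=0$ a.s.\ for all $g\in\mathcal H_A$ and $h\in\mathcal H_B$.
\item[(b)] Every equilibrium of every game is ex post relative to the state if and only if Condition \ref{cond} holds.
\end{enumerate}
\end{theorem}

Part (a) contains KST's Theorem 1. They call $\sigma_B$ identifiable if $\E[h(x_B)\mid s_B]=0$ implies $h(x_B)=0$ a.s.\ for bounded $h$. If $h\in\mathcal H_B$, completeness gives $\E[h(x_B)\mid s_B]=0$, and identifiability then gives $h(x_B)=0$. Much less can suffice. If $B$ has two actions, it is enough that $A$'s forecast of $B$'s action varies with $s_A$.

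Part (b) places no restriction on strategies, and its condition is often automatic.

\begin{corollary}\label{cor}
Assume (AC) and that the signals are independent conditional on $\theta$. Condition \ref{cond} holds, and hence every equilibrium is ex post relative to the state, if either
\begin{enumerate}
\item[(i)] the signals are identically distributed conditional on $\theta$; or
\item[(ii)] for each $i$ and bounded $h$, $\E[h(\theta)\mid s_i]=0$ a.s.\ implies $h(\theta)=0$ a.s.
\end{enumerate}
\end{corollary}

\begin{proof}
Suppose $\E[g(s_{-i})\mid s_i]=0$. Put $h(\theta):=\E[g(s_{-i})\mid\theta]=\E[g(s_{-i})\mid s_i,\theta]$. Under (i), $\E[h(\theta)^2]=\E[g(s_A)g(s_B)]=0$. Under (ii), use $\E[h(\theta)\mid s_i]=0$.
\end{proof}

With finitely many states, (AC) follows from conditional independence, and (ii) says that each player's state-conditional signal distributions are linearly independent. With two states, it says only that both signals are informative.

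The proof of the theorem rests on an approximate form of interim indifference. The benchmarks $R_i$ below are left general for use in Theorem \ref{thm:mixed}. Write
\[
\lambda_i:=\E\big[(H_i(x_i',s_i)-m)^+\big].
\]
Since $H_i(x_i',s_i)$ has mean $m$, we have $\E|H_i(x_i',s_i)-m|=2\lambda_i$.

\begin{lemma}\label{lem:gap}
For any profile and any bounded functions $R_i$ on $S_i$, let
\[
e:=\E\big[(H_A(x_A',s_A)-R_A(s_A))^+\big]+\E\big[(R_B(s_B)-H_B(x_B',s_B))^+\big].
\]
Then $\lambda_i\le \E R_A-\E R_B+2e$ for each $i$. In particular, $\lambda_i\le\epsilon$.
\end{lemma}

\begin{proof}
Let $\ell:=\E R_B$ and
\[
a(s):=\int (H_A(x,s)-R_A(s))^+\,\mu_A(dx),\qquad d(y):=\int (R_B(s)-H_B(y,s))^+\,F_B(ds).
\]
Then $e=e_A+e_B$, where $e_A:=\E a(s_A)$ and $e_B:=\E d(x_B)$. For every $y$,
\[
\int u(x,y)\,\mu_A(dx)=\int H_B(y,s)\,F_B(ds)\ge \ell-d(y).
\]
Integrating against $\mu_B$ gives $m\ge\ell-e_B$. Integrating against the law of $x_B$ given $s_A$ gives
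\[
R_A(s_A)+a(s_A)\ge\int H_A(x,s_A)\,\mu_A(dx)\ge\ell-\E[d(x_B)\mid s_A].
\]
Hence $\E(\ell-R_A)^+\le e$, and so $\E(R_A-\ell)^+\le \E R_A-\ell+e$. The bound on $\lambda_A$ follows by taking expectations in
\[
(H_A-m)^+\le(H_A-R_A)^++(R_A-\ell)^++(\ell-m)^+ .
\]
Exchanging the players, and replacing $u$ and $R_i$ by $1-u$ and $1-R_i$, gives the bound on $\lambda_B$.

For the last claim, let $R_A(s)$ be the $\mu_A$-essential supremum of $H_A(\cdot,s)$, and $R_B(s)$ the $\mu_B$-essential infimum of $H_B(\cdot,s)$. Then $e=0$. Consider the strategy that draws $n$ independent actions from $\mu_i$ and plays the one that is best given $s_i$. Its interim value converges monotonically to $R_i$. So $R_i$ is Borel and $\E R_A-\E R_B\le\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
In any equilibrium, Lemma \ref{lem:gap} gives
\begin{equation}\label{e:indiff}
\E[u(x,x_B)-m\mid s_A]=0\ \text{ a.s., for $\mu_A$-a.e.\ }x,
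\end{equation}
and likewise for $B$.

\emph{(a), sufficiency.} Among countable unions of sets $\{g\ne0\}$ with $g\in\mathcal H_i$, choose one, $D_i$, of maximal $\mu_i$-measure. Every member of $\mathcal H_i$ vanishes $\mu_i$-a.e.\ outside $D_i$. The hypothesis gives $\Pr(x_A\in D_A,\,x_B\in D_B)=0$. By \eqref{e:indiff}, $u(x,\cdot)-m\in\mathcal H_B$ for $\mu_A$-a.e.\ $x$, and likewise $u(\cdot,y)-m\in\mathcal H_A$ for $\mu_B$-a.e.\ $y$. By Fubini's theorem, $u=m$ holds $\mu_A\otimes\mu_B$-a.e.\ outside $D_A\times D_B$. By (AC), $u(x_A,x_B)=m$ a.s.

\emph{(a), necessity.} Scale $g\in\mathcal H_A$ and $h\in\mathcal H_B$ into $[-1,1]$, and set $u(x,y):=(1+g(x)h(y))/2$. Almost every type earns $1/2$ from every action. So $\sigma$ is an equilibrium with $m=1/2$, and it is ex post only if $g(x_A)h(x_B)=0$ a.s.

\emph{(b), sufficiency.} We treat $A$, the case of $B$ being symmetric. Let $\mathcal N$ be the set of $g:S_B\to[-1,1]$ with $\E[g(s_B)\mid s_A]=0$, and put
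\[
g_x(t):=\int u(x,y)\,\sigma_B(dy\mid t)-m .
\]
By \eqref{e:indiff}, $g_x\in\mathcal N$ for $\mu_A$-a.e.\ $x$. Condition \ref{cond} then gives $G_A(x_A',s_A,\theta)=m$ a.s.

The action actually played needs a further step, because it is correlated with $(s_A,\theta)$. Let $(g^j)_{j\geq1}$ be dense in $\mathcal N$ for the $L^1(F_B)$ norm. Let $j_n(x)$ be the first $j$ with $\|g_x-g^j\|_1\le1/n$, which exists for a.e.\ $x$. Given $s_A$, the action $x_A$ is independent of $(s_B,\theta)$. As $j_n$ takes countably many values, Condition \ref{cond} yields
\[
\E\big[g^{j_n(x_A)}(s_B)\,\big|\,x_A,s_A,\theta\big]=0 .
\]
The functions $(x,t)\mapsto g^{j_n(x)}(t)$ are uniformly bounded and converge to $g_x(t)$ in $L^1(\mu_A\otimes F_B)$. By (AC), they also converge in $L^1$ under the law of $(x_A,s_B)$. Therefore
\[
G_A(x_A,s_A,\theta)-m=\E[g_{x_A}(s_B)\mid x_A,s_A,\theta]=0 .
\]

\emph{(b), necessity.} Suppose, without loss, that some $g\in\mathcal N$ has $\E[g(s_B)\mid s_A,\theta]\ne0$ with positive probability. Take $X_A=X_B=\{-1,1\}$ and $u=(1+x_Ax_B)/2$. Let $A$ toss a fair coin, and let $B$ randomize so that $\E[x_B\mid s_B]=g(s_B)$. This is an equilibrium with $m=1/2$, but
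\[
G_A(x_A,s_A,\theta)-m=\tfrac12x_A\,\E[g(s_B)\mid s_A,\theta].\qedhere
\]
\end{proof}

One might hope to remove (AC), the only remaining hypothesis, at least for conditionally i.i.d.\ signals. This is impossible.

\begin{example}\label{eg:singular}
There is an information structure with conditionally i.i.d., boundedly complete signals, and a game with a pure equilibrium that is neither ex post nor ex post relative to the state. Appendix \ref{app:singular} gives the construction. It shows that KST's Theorem 1 also needs (AC).
\end{example}

\paragraph{Stability.}
Suppose the signals are conditionally i.i.d. Let $k(s,\theta)$ be the density of the law of $(s_i,\theta)$ with respect to the product of its marginals. Let $\kappa$ be the integral of $k^2$ under that product, with $\kappa=\infty$ if there is no density. Thus $\kappa-1$ is the $\chi^2$-information of one signal about the state. With $N$ states, $\kappa\le N$ for every signal distribution.

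\begin{theorem}\label{thm:stable}
Let the signals be conditionally i.i.d. In any game, any profile with gap $\epsilon$ satisfies, for each $i$,
\begin{align}
\E\big[(G_i(x_i',s_i,\theta)-m)^2\big]&\le\epsilon,\label{e:var}\\
\E\big|G_i(x_i,s_i,\theta)-m\big|&\le\sqrt{\kappa\epsilon}\qquad\text{if }\kappa<\infty.\label{e:onpath}
\end{align}
The constant in \eqref{e:var} cannot be lowered. For all $\bar\kappa\ge2$ and $0<\bar\epsilon\le1/\bar\kappa$, there is a finite example with $\kappa\le\bar\kappa$ and $\epsilon\le\bar\epsilon$ in which the left side of \eqref{e:onpath} is at least $\sqrt{\bar\kappa\bar\epsilon}/16$.
\end{theorem}

\begin{proof}
We prove both inequalities with $\lambda_i$ in place of $\epsilon$, which suffices by Lemma \ref{lem:gap}. Take $i=A$, and let $\phi(x,t):=\int u(x,y)\,\sigma_B(dy\mid t)\in[0,1]$. By conditional independence, $G_A$ does not depend on $s_A$, and $H_A(x,s_A)=\E[G_A(x,\theta)\mid s_A]$. Because the signals have the same conditional law, we may evaluate $B$'s strategy at $A$'s signal:
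\[
G_A(x,\theta)=\E[\phi(x,s_B)\mid\theta]=\E[\phi(x,s_A)\mid\theta].
\]
Write $G:=G_A(x_A',\theta)$, which has mean $m$. Conditioning first on $(x_A',\theta)$ and then on $(x_A',s_A)$,
\[
\E[G(G-m)]=\E[\phi(x_A',s_A)(G-m)]=\E\big[\phi(x_A',s_A)(H_A(x_A',s_A)-m)\big]\le\lambda_A .
\]
The left side is $\E[(G-m)^2]$, which proves \eqref{e:var}. The law of $(x_A,s_A,\theta)$ has density $k(s_A,\theta)$ with respect to the law under which $\theta$ is independent of $(x_A,s_A)$. So \eqref{e:onpath} follows from the Cauchy--Schwarz inequality. The same argument applies to $B$.

For the constant in \eqref{e:var}, let $\theta=s_A=s_B$ be uniform on $n$ points and $u=\ind\{x_A\ne x_B\}$. Let $B$ play his signal, and let $A$ randomize uniformly. Then $\epsilon=1/n$, and the left side of \eqref{e:var} for $A$ is $(1-1/n)/n$. Example \ref{eg:shamir} proves the last claim.
\end{proof}

\begin{example}\label{eg:shamir}
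Let $\mathbb F$ be a field with $n=2^j\ge2$ elements, and fix $\delta\in(0,1]$. The state is a uniformly drawn line $\{(a,\theta_0+\theta_1a):a\in\mathbb F\}$. Independently for each player, the signal is a uniform point of that line with probability $\delta$, and otherwise a uniform point of $\mathbb F^2$. Then $k(s,\theta)=1-\delta+\delta n\ind\{s\in\theta\}$, so $\kappa=1+\delta^2(n-1)$.

Fix $\chi:\mathbb F\to\{-1,1\}$ with sum zero. The players report points. If the reports have different first coordinates, let $u=(1+\chi(b))/2$, where $b$ is the slope of the line through them. Otherwise let $u=1/2$. Consider truthful reporting.

Given a player's signal $s$, his opponent's signal has law
\[
\text{Uniform}(\mathbb F^2)+\frac{\delta^2}{n}\big(\text{point mass at }s-\text{Uniform}(\text{vertical line through }s)\big).
\]
Also, $u$ is symmetric, and $u(t,\cdot)$ averages $1/2$ on every vertical line. Hence
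\[
H_i(t,s)=\frac12+\frac{\delta^2}{n}\Big(u(t,s)-\frac12\Big).
\]
So $m=1/2$, each type's regret is $\delta^2/(2n)$, and $\epsilon=\delta^2/n$.

The signals are independent of $\theta_1$ unless both were drawn from the line and have different first coordinates. That event has probability $\delta^2(1-1/n)$, and on it $b=\theta_1$. Thus
\begin{equation}\label{e:leak}
\E\big[\chi(\theta_1)(u-\tfrac12)\big]=\frac{\delta^2}{2}\Big(1-\frac1n\Big)\ge\frac12\Big(1-\frac1\kappa\Big)\sqrt{\kappa\epsilon},
\end{equation}
where the inequality uses $(\kappa-1)\epsilon=\delta^4(1-1/n)$ and $n\ge\kappa$. The left side of \eqref{e:leak} is at most that of \eqref{e:onpath}.

Given $\bar\kappa$ and $\bar\epsilon$, take $\delta^2=\sqrt{\bar\kappa\bar\epsilon}/4$ and $\sqrt{\bar\kappa/\bar\epsilon}\le n<2\sqrt{\bar\kappa/\bar\epsilon}$. Then $\kappa\le1+\bar\kappa/2\le\bar\kappa$ and $\epsilon\le\bar\epsilon$, while the left side of \eqref{e:leak} is at least $\delta^2/4=\sqrt{\bar\kappa\bar\epsilon}/16$.
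\end{example}

\section{Information Aggregation in Elections}\label{sec:elections}

\paragraph{Model.}
We use KST's model and allow mixed strategies. The candidates choose platforms $x_A,x_B$ in a policy space $X$. A voter with utility $U(x,\theta)$ sees the platforms and elects $A$ with probability $w(x_A,x_B)$. The winner implements his platform. Each candidate maximizes his chance of winning, so the candidates play the game $u=w$. Equilibrium means weak perfect Bayesian equilibrium.

As in KST, we consider strategies for which $U(x_i,\theta)$ is integrable. Let $v$ be the voter's ex-ante utility, and let $v_i:=\E[U(x_i,\theta)]$ be her utility from always electing $i$. Let $v_i^*\ge v_i$ be the supremum of $v_i$ over $i$'s strategies.

\subsection{The Welfare Bound}

\begin{theorem}\label{thm:welfare}
\leavevmode
\begin{enumerate}
\item[(a)] Assume (AC). The identity $v=\max\{v_A,v_B\}$ holds in every equilibrium, for every $X$ and $U$, if and only if Condition \ref{cond} holds. In that case $v\le\max\{v_A^*,v_B^*\}$.
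\item[(b)] Let the signals be conditionally i.i.d.\ with $\kappa<\infty$, and let $0\le U\le1$. For any voter strategy, and any candidate profile with gap $\epsilon$,
\[
v\le\max\{v_A,v_B\}+\sqrt{\kappa\epsilon}.
\]
For all $\bar\kappa\ge2$ and $0<\bar\epsilon\le1/\bar\kappa$, there is a finite example with $\kappa\le\bar\kappa$, $\epsilon\le\bar\epsilon$, and an optimizing voter, in which $v\ge\max\{v_A^*,v_B^*\}+\sqrt{\bar\kappa\bar\epsilon}/16$.
\end{enumerate}
\end{theorem}

KST prove the identity in (a) under completeness (their Propositions 1 and 7). When optimal policies exist, the equilibrium in their Theorem 2 attains $\max\{v_A^*,v_B^*\}$ without any statistical condition. So this remains the maximal equilibrium welfare under Condition \ref{cond}, and in particular in both cases of Corollary \ref{cor}.

\begin{proof}
Abbreviate $G_i:=G_i(x_i,s_i,\theta)$ and $U_i:=U(x_i,\theta)$. Iterated expectations give
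\begin{equation}\label{e:decomp}
v=mv_A+(1-m)v_B+\E[(G_A-m)U_A]-\E[(G_B-m)U_B].
\end{equation}
Under Condition \ref{cond}, the last two terms vanish by Theorem \ref{thm:exact}(b), so $v\le\max\{v_A,v_B\}$. The reverse inequality holds because the voter could always elect the same candidate. Necessity is proved in Appendix \ref{app:necessity}.

For (b), note that $\E G_A=\E G_B$. We may therefore replace each $U_i$ by $U_i-1/2$ in the last two terms of \eqref{e:decomp}. By \eqref{e:onpath}, each term is then at most $\sqrt{\kappa\epsilon}/2$ in absolute value.

For the lower bound, use Example \ref{eg:shamir} with $X=\{-1,1\}\times\mathbb F^2$ and $U((z,t),\theta)=\ind\{z=\chi(\theta_1)\}$. One signal is independent of $\theta_1$, so $v_A^*=v_B^*=1/2$. Let $A$ propose $(1,s_A)$ and $B$ propose $(-1,s_B)$. Let the voter elect $A$ with probability $u(s_A,s_B)$. This is optimal, since $\E[\chi(\theta_1)\mid s_A,s_B]=\delta^2(2u-1)$. If one candidate switches his sign, the voter is indifferent and elects the other. At all other off-path pairs she keeps her prior belief. The gap is unchanged, and $v-1/2$ equals the left side of \eqref{e:leak}.
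\end{proof}

\subsection{Mixed Motives}

Suppose each candidate's payoff is his chance of winning plus an arbitrary term in $[0,\rho]$. Then any equilibrium has gap at most $2\rho$ in the office-motivated game. Under the assumptions of Theorem \ref{thm:welfare}(b), welfare therefore exceeds the bound by at most $\sqrt{2\kappa\rho}$. This order is again optimal, because a bonus of $\epsilon/2$ for a truthful report makes the example an exact equilibrium. With $\delta=1$ and $n$ large, a very small taste for honesty then brings the voter close to her first best. The welfare bound is thus robust when signals carry moderate information, and can be fragile when they carry a great deal.

KST's normal-quadratic model needs more work, as its policy losses are unbounded. There $X=\R$, $U=-(x-\theta)^2$, and $\theta\sim\mathcal N(0,1/\alpha)$. The signals are conditionally independent with law $\mathcal N(\theta,1/\beta)$. Writing $W$ for the winner, candidate $i$ receives
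\[
(1-\rho_i)\ind\{W=i\}-\rho_i(x_W-\theta-b_i)^2 .
\]

\begin{theorem}\label{thm:mixed}
Fix $\alpha,\beta,\bar b>0$. There are $C,c>0$ such that, whenever $0\le\rho_A,\rho_B\le\rho\le1/2$ and $|b_A|,|b_B|\le\bar b$, every Bayes-Nash equilibrium, pure or mixed, satisfies
\[
v\le-\frac1{\alpha+\beta}+C\rho^{c}.
\]
\end{theorem}

KST's Proposition 9 constructs an equilibrium with welfare $-1/(\alpha+\beta)-b_i^2$. Hence the supremum of welfare over \emph{all} equilibria tends to $-1/(\alpha+\beta)$ as the $\rho_i$ and $b_i$ vanish. This removes the restrictions from their Proposition 10.

The difficulty is that a huge policy loss could deter a deviation even when $\rho$ is small. The proof, in Appendix \ref{app:mixed}, resolves this in two steps. An optimizing voter does not punish a moderate platform by electing a far worse one. An extreme platform rarely wins, so it offers little gain in office.

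\section{Conclusion}

The limit on what a voter learns from two rivals does not depend on rich signals. It holds whenever what one rival cannot predict about the other would remain unpredictable if he knew the state. For conditionally i.i.d.\ signals this is always so, and the error away from equilibrium has worst-case order $\min\{1,\sqrt{\kappa\epsilon}\}$ for $\kappa\ge2$.

Three matters remain open. By \eqref{e:leak}, the best constant in front of $\sqrt{\kappa\epsilon}$ lies between $1/2$ and $1$, but we have not determined it. We have not optimized the exponent in Theorem \ref{thm:mixed}. Finally, Condition \ref{cond} is necessary for the welfare identity but not for the weaker bound $v\le\max\{v_A^*,v_B^*\}$, which is trivial if one candidate observes the state. We do not characterize when that weaker bound holds.

\appendix

\section{Proofs for Section \ref{sec:elections}}

\subsection{Necessity in Theorem \ref{thm:welfare}(a)}\label{app:necessity}

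Suppose, without loss, that some $g:S_B\to[-1,1]$ has $\E[g(s_B)\mid s_A]=0$, while $\E[g(s_B)\mid s_A,\theta]$ is not a.s.\ zero. Rectangles generate the product $\sigma$-field. So, after replacing $g$ by $-g$ if needed, there are sets $S_0\subset S_A$ and $\Theta_0$ with
\[
\gamma:=\E\big[g(s_B)\ind\{s_A\in S_0\}\ind\{\theta\in\Theta_0\}\big]>0 .
\]
Let $p:=\Pr(\theta\in\Theta_0\mid s_A\in S_0)$. Take $X=\{-1,1\}\times\{0,1\}$ and
\[
U((z,c),\theta)=zc\,(\ind\{\theta\in\Theta_0\}-p).
\]
Candidate $A$ proposes $(z,\ind\{s_A\in S_0\})$, where $z$ is a fair coin. Candidate $B$ proposes $(\xi,0)$, where $\E[\xi\mid s_B]=g(s_B)$. The voter elects $A$ if and only if the first coordinates agree.

Every platform wins with probability $1/2$ for almost every type, so the candidates are optimizing. The sign $\xi$ is uniform and independent of $s_A$. At the pair $((z,1),(\xi,0))$, the voter therefore values $A$'s platform at $z\xi\gamma/\Pr(s_A\in S_0)$ and $B$'s at zero. At the other on-path pairs both are worth zero. Off path, let her assign probability $p$ to $\Theta_0$, which makes her indifferent. This is an equilibrium, and $v=\gamma/2>0=v_A=v_B$. \qed

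\subsection{Proof of Theorem \ref{thm:mixed}}\label{app:mixed}

Below, $C$ denotes constants that depend only on $\alpha,\beta,\bar b$. We may assume $\rho>0$, since the case $\rho=0$ follows by taking limits. We may also assume $v\ge-1/(\alpha+\beta)$. Then $\E[x_W^2]\le C$, and interim equilibrium payoffs are a.s.\ finite.

\textbf{Step 1: A change of measure.} Let $P$ be the equilibrium law of $(s_A,x_A,s_B,x_B)$. Let $Q$ be the product of the laws of $(s_A,x_A)$ and $(s_B,x_B)$. The density $r=dP/dQ$ is positive, and $\log r$ is a quadratic polynomial in the signals. So $\E_Q[r^{-a}]<\infty$ for some $a>0$ that depends only on $\alpha,\beta$. Put $p:=(1+a)/a$. For $f\ge0$, H\"older's inequality gives
\begin{equation}\label{e:holder}
\E_Q[f]=\E_P[f/r]\le C\,\E_P[f^p]^{1/p}.
\end{equation}
Let $M(x_A,x_B):=\E_P[\theta\mid x_A,x_B]$. By \eqref{e:holder} and Jensen's inequality, $\E_Q[M^2]\le C$. For $T\ge1$, let
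\[
J_T:=w\,\ind\{|x_A|>T\}+(1-w)\ind\{|x_B|>T\}\in[0,1].
\]
Markov's inequality gives $\E_P[J_T]\le C/T^2$, so $\E_Q[J_T]\le CT^{-2/p}$.

The voter elects a platform closest to $M$. This holds $P$-a.s., and hence $Q$-a.s. It implies
\begin{equation}\label{e:voter}
|x_W|\le\min\{|x_A|,|x_B|\}+2|M|.
\end{equation}

\textbf{Step 2: Office regrets are small.} Let $R_i(s_i):=\E[w(x_A,x_B)\mid s_i]$, so that $\E R_A=\E R_B$. Let $L(x,s_A)$ be $A$'s conditional expectation of $(x_W-\theta-b_A)^2$ if he proposes $x$. His equilibrium policy loss is nonnegative and $1-\rho_A\ge1/2$. So optimality implies, for a.e.\ $s_A$ and every $x$,
\[
H_A(x,s_A)-R_A(s_A)\le2\rho\,L(x,s_A).
\]
Use this when $|x|\le T$, and use $H_A-R_A\le H_A$ otherwise. The pair $(x_A',x_B)$ has the law that the platforms have under $Q$. By Step 1 and \eqref{e:voter},
\begin{align*}
\E\big[(H_A(x_A',s_A)-R_A(s_A))^+\big]
&\le\E_Q[J_T]+C\rho\big(T^2+\E_Q[M^2]+\E[\theta^2]+\bar b^2\big)\\
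&\le C\big(T^{-2/p}+\rho T^2\big).
\end{align*}
The same argument with $1-w$ bounds $\E[(R_B(s_B)-H_B(x_B',s_B))^+]$. Take $T^2=\rho^{-p/(p+1)}$. Lemma \ref{lem:gap} then gives $\lambda_i\le C\rho^{1/(p+1)}$.

Here $\kappa=(\alpha+\beta)/\alpha$ is finite, and we proved \eqref{e:onpath} with $\lambda_i$ in place of $\epsilon$. Hence $\E|G_i-m|\le C\rho^{1/(2p+2)}$, where $G_i:=G_i(x_i,s_i,\theta)$.

\textbf{Step 3: Welfare.} For $\Lambda>0$, let $\ell_i:=\min\{(x_i-\theta)^2,\Lambda\}$. Given $(x_i,s_i)$, the state is normal with variance $1/(\alpha+\beta)$. Let $Z$ be a centered normal variable with this variance. Among intervals of a given length, the centered one has the largest normal probability. So
\[
\E\ell_i\ge\E\min\{Z^2,\Lambda\}\ge\E Z^2-\E Z^4/\Lambda .
\]
It follows that
\[
-v\ge\E[G_A\ell_A]+\E[(1-G_B)\ell_B]\ge\frac1{\alpha+\beta}-\frac C\Lambda-C\Lambda\rho^{1/(2p+2)} .
\]
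Taking $\Lambda=\rho^{-c}$ with $c=1/(4p+4)$ completes the proof. \qed

\section{Construction for Example \ref{eg:singular}}\label{app:singular}

Let $\nu$ be uniform on the centered ball of radius $R$ in $\R^3$. At frequencies of length $k>0$, its Fourier transform is
\[
\hat\nu(k)=3(\sin Rk-Rk\cos Rk)/(Rk)^3 .
\]
This function has countably many positive zeros, all simple. The function $j_k(z):=\sin(k|z|)/|z|$ is $k$ times the average of $\cos(k\,\omega\cdot z)$ over unit vectors $\omega$. Hence $j_k*\nu=\hat\nu(k)j_k$. Differentiate this identity in $k$ at a zero $k_0$ of $\hat\nu$. For $f(z):=\cos(k_0|z|)$, we obtain
\begin{equation}\label{e:schwartz}
f*\nu=\hat\nu'(k_0)\,j_{k_0}\ne0,\qquad f*\nu*\nu=0 .
\end{equation}

Choose $c\in\R^3$ with $1,c_1,c_2,c_3$ rationally independent. Then $\iota(z):=(z,c\cdot z)$ is an injective homomorphism from $\R^3$ to the torus $\R^4/\mathbb Z^4$, and its image is a Borel null set. Let $\theta$ be uniform on the torus, and let $s_i=\theta+\iota(\xi_i)$ with $\xi_A,\xi_B$ independent draws from $\nu$.

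The map $g\mapsto\E[g(s_{-i})\mid s_i]$ multiplies the Fourier coefficient at $(n',n_4)\in\mathbb Z^3\times\mathbb Z$ by $\hat\nu(2\pi|n'+n_4c|)^2$. For all but countably many $R$, none of these multipliers vanishes. Fix such an $R$. The signals are then boundedly complete.

Let the actions be points of the torus. Set $u(x,y)=(1+f(z))/2$ if $x-y=\iota(z)$, and $u(x,y)=1/2$ if there is no such $z$. Suppose both players play their signals. The pair $(\xi_A,\xi_B)$ is independent of each signal taken alone. So a type $s$ who plays $s+\iota(z)$ earns $1/2\pm(f*\nu*\nu)(z)/2=1/2$, by \eqref{e:schwartz}. Every other action also earns $1/2$. The profile is thus an equilibrium with $m=1/2$. However,
\[
G_A(x_A,s_A,\theta)-m=\tfrac12\hat\nu'(k_0)\,j_{k_0}(\xi_A)\ne0\quad\text{a.s.}
\]
So neither ex-post property holds. \qed

\section{On the Optimal Form of Pandering}\label{app:conj}

In the normal-quadratic model, KST consider the non-equilibrium strategy
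\[
y(s_i)=\E\big[\theta\,\big|\,s_i,\ |s_{-i}|\le|s_i|\big].
\]
If both candidates use it, the voter optimally elects the one with the larger $|s_i|$ (their Lemma 2). They show that this profile is best among those with that selection rule. In their Appendix A.3, they conjecture that it is best among all profiles.

\begin{proposition}
For all $\alpha,\beta>0$, some pure candidate strategies, together with the voter's best response, yield strictly higher welfare.
\end{proposition}

\begin{proof}
Let $k:=\beta/(\alpha+2\beta)$, so that $\E[\theta\mid s_A,s_B]=k(s_A+s_B)$. Write strategies as $y_i(s)=k(s+h_i(s))$. Up to an additive constant, the voter's conditional loss from electing $i$ is $k^2(s_{-i}-h_i(s_i))^2$. In KST's profile, $h_i(s)=\E[s_{-i}\mid s_i=s,\ |s_{-i}|\le|s|]$. This is $o(s)$ as $s\to0$, because the signal density $\varphi$ is continuous and positive at the origin.

For $|s|\le\delta$ only, change the strategies to $h_A(s)=s/3$ and $h_B(s)=-s/3$. Outside the square $[-\delta,\delta]^2$, keep the old winner, whose platform is unchanged. Inside it, select the better platform. As $\delta\to0$, the square contributes $k^2\varphi(0,0)\delta^4(I+o(1))$ to the loss. Before the change,
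\[
I=\int_{[-1,1]^2}\min\{x^2,y^2\}\,dx\,dy=\frac23 .
\]
After the change, symmetry under quarter turns gives
\[
I=\int_{[-1,1]^2}\min\Big\{\Big(y-\frac x3\Big)^2,\Big(x+\frac y3\Big)^2\Big\}\,dx\,dy
=4\int_0^1\!\int_{-x/2}^{\min\{2x,1\}}\Big(y-\frac x3\Big)^2dy\,dx=\frac{31}{54}<\frac23 .
\]
So the loss falls strictly for small $\delta$.

It remains to let the voter implement this selection. Replace $y_i(s)$ by $\eta(\lfloor y_i(s)/\eta\rfloor+\Phi(s))$, where $\Phi$ is the standard normal distribution function. This strategy is injective and within $\eta$ of $y_i$. The voter can now infer both signals, and for small $\eta$ her best response preserves the strict gain.
\end{proof}

The improving profile is asymmetric, so the conjecture restricted to symmetric profiles is not settled here.

\end{document}
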